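\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}
\usepackage[top=21mm, bottom=23mm, left=22mm, right=22mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof that a random graph is even-decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is even-decomposable if it can be dismantled by deleting independent sets, with an even number of edges present at every stage. Janzer and Yip proved Versteegen's conjecture that only an $e^{-\Omega(n^2)}$ proportion of the $n$-vertex graphs with an even number of edges lack this property. We give a simpler proof, based on a parity argument which shows that every such exception has more than $n/6$ vertices containing no induced four-vertex path. The same statement yields the threshold for even-decomposability in $G(n,p)$.

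We also give a short proof of the theorem of Janzer and Yip that $G(n,\frac12)$ fails to be even-degenerate with probability $e^{-\Theta(n)}$, with the explicit upper bound $2(15/16)^{n-2}$.
\end{abstract}

\section{Introduction}

If graphs on a fixed set of $n$ vertices are identified with the indicator vectors of their edge sets, they form a vector space over $\mathbb{F}_2$. A \emph{graph code} \cite{AGKMS,Alon} is a subset of this space in which certain graphs are forbidden as differences. Alon \cite{Alon} related the largest subspace containing no copy of a graph $H$ to a Ramsey-type parameter $r_H(n)$. This is the least number of colours in an edge-colouring of $K_n$ in which every copy of $H$ receives some colour an odd number of times.

The parameter is of interest only when $H$ has an even number of edges. Even then it may be subpolynomial; see Zhang \cite{Zhang} for the case of cliques and its history. In the other direction, Versteegen \cite{Ver} proved that $r_H(n)=n^{\Omega(1)}$ whenever $H$ has the following property.

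\begin{df}[Even-decomposable graphs]
A graph $G$ is \emph{even-decomposable} if there is a chain $V(G)=V_0\supset V_1\supset\dots\supset V_k=\emptyset$ in which every $V_i$ spans an even number of edges and every difference $V_i\setminus V_{i+1}$ is independent. It is \emph{even-non-decomposable} if $e(G)$ is even and no such chain exists.
\end{df}

Versteegen showed that $G(n,\frac12)$ is even-non-decomposable with probability $e^{-\Omega(\sqrt{\log n})}$, and conjectured that the exponent should be quadratic in $n$. Janzer and Yip confirmed this.

\begin{thm}[Janzer and Yip \cite{JY}]\label{thm:main}
If $G\sim G(n,\frac12)$, then
$$\PP(G\text{ is even-non-decomposable})=e^{-\Omega(n^2)}.$$
\end{thm}

Our main purpose is to give a simpler proof of Theorem \ref{thm:main}. It follows by one union bound from the next statement, which appears to be new. We write $P_4$ for the path on four vertices, and call a graph \emph{$P_4$-free} if it has no induced copy of $P_4$.

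\begin{thm}\label{thm:structure}
Every even-non-decomposable graph on $n$ vertices has a $P_4$-free induced subgraph on more than $n/6$ vertices.
\end{thm}

The proof in \cite{JY}, which is the only earlier proof we know of, absorbs a leftover clique using many disjoint copies of a $20$-vertex graph. It finds these copies by Tur\'an's theorem and the Chernoff bound, and it needs a separate bound on the clique number. We keep the idea of absorption, but observe that parity alone can force the leftover clique to shrink. As a result a four-vertex absorber, used once, is enough, and the three tools just mentioned are not needed.

Theorem \ref{thm:structure} also gives the answer of Janzer and Yip to Versteegen's question about other edge probabilities.

\begin{thm}[Janzer and Yip \cite{JY}, with a different constant in (a)]\label{thm:threshold}
Let $G\sim G(n,p)$.
\begin{itemize}
\item[(a)] If $p\leq 1-\frac{1000}{n}$, then $\PP(G\text{ is even-non-decomposable})=O(n^{-2})$.
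\item[(b)] If $p\geq 1-\frac{1}{10n}$, then $\PP(G\text{ is even-decomposable})=e^{-\Omega(n)}$.
\end{itemize}
\end{thm}

For $p$ near $0$ or $1$, Janzer and Yip already use $P_4$ as an absorber. However, they require it to send all possible edges or no edges to the clique being absorbed, and they arrange this using degree conditions and Dirac's theorem. Our absorber has no such requirement, so one argument covers all $p$ between $1000/n$ and $1-1000/n$.

The third theorem of \cite{JY} answers a question of Alon about deleting only one vertex at a time.

\begin{df}[Even-degenerate graphs]
A graph is \emph{even-degenerate} if it can be reduced to at most two vertices by repeatedly deleting a vertex whose current degree is even.
\end{df}

Janzer and Yip proved that $G(n,\frac12)$ fails to be even-degenerate with probability $e^{-\Theta(n)}$. They first show that this probability tends to zero, and then amplify the bound by a recursion involving pairs of overlapping random graphs. Chao, Dong and Xu \cite{CDX} used another recursion to obtain the bound $\exp(-n^{1/2-o(1)})$ for every fixed $p\in(0,1)$. For $p=\frac12$ we give a direct argument, which also provides explicit constants.

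\begin{thm}\label{thm:degenerate}
If $n\geq4$ and $G\sim G(n,\frac12)$, then
$$2^{-(2n-3)}\leq\PP(G\text{ is not even-degenerate})\leq 2\left(\frac{15}{16}\right)^{n-2}.$$
\end{thm}

For the two easy directions, namely Theorem \ref{thm:threshold}(b) and the lower bound in Theorem \ref{thm:degenerate}, we follow the arguments of \cite{JY}.

\textbf{Organization of the paper.} Subsections \ref{sec:prelim} and \ref{sec:uniform} contain the whole proof of Theorems \ref{thm:main} and \ref{thm:structure}, and rely on no outside result. Theorem \ref{thm:threshold} is deduced in Subsection \ref{sec:general}. Section \ref{sec:degenerate} proves Theorem \ref{thm:degenerate} and can be read on its own.

\textbf{Notation.} The number of edges spanned by a vertex set $X$ is written $e(X)$. We say that $X$ \emph{meets} an edge if it contains at least one of its ends. All congruences are modulo $2$.

\section{Even-decomposable graphs}

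\subsection{Preliminaries}\label{sec:prelim}

In this section, to \emph{remove} a set of vertices means to delete it in steps, each of which deletes an independent set meeting an even number of edges. Degrees and edge counts are always taken in the current graph. Removals preserve the parity of the number of edges, and a graph is even-decomposable precisely when all its vertices can be removed.

The removals in the following lemma all occur in \cite{JY}. The additional ingredient is the congruence in~(iii).

\begin{lem}\label{lem:basic}
The following hold in every graph.
\begin{itemize}
\item[(i)] A pair of vertices meeting an even number of edges can be removed.
\item[(ii)] Given two non-adjacent vertices, we can remove one or both of them.
\item[(iii)] From any vertex set we can remove vertices until what is left of it is a clique $C$, possibly empty, whose vertices all have odd degree. The number of edges that $C$ meets is then congruent to $\lceil |C|/2\rceil$.
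\end{itemize}
\end{lem}

\begin{proof}
Part (i) is immediate for a non-adjacent pair. In an adjacent pair exactly one vertex has even degree, and once it is removed the other has even degree. For (ii), remove a vertex of even degree if the pair contains one, and remove both vertices otherwise.

For (iii), remove vertices from the set for as long as possible. No vertex of even degree survives, and the survivors form a clique $C$ by (ii). If $|C|=r$, then the number of edges that $C$ meets is
\[
\sum_{v\in C}\deg(v)-\binom r2\equiv r+\binom r2=1+2+\dots+r\equiv\lceil r/2\rceil. \qedhere
\]
\end{proof}

\textbf{Proof strategy.} As in \cite{JY}, we reserve some disjoint absorbers, reduce the other vertices to a clique $C$, and then use up the absorbers one at a time. We ask of an absorber only that it does not make a non-empty $C$ \emph{larger}. By Lemma \ref{lem:basic}(iii), the integer $\lceil |C|/2\rceil$ has the same parity as the number of edges spanned by the unused absorbers. We choose the absorbers so that this parity changes at every step. An integer which changes parity and does not increase must decrease.

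\subsection{Uniform distribution \texorpdfstring{$G(n,\frac12)$}{G(n,1/2)}}\label{sec:uniform}

We first show that an induced $P_4$ is an absorber in this weak sense.

\begin{lem}\label{lem:path}
Let $abcd$ be an induced path in a graph, and let $u$ be a further vertex of odd degree. Then we can remove a subset of $\{a,b,c,d,u\}$ of size at least four.
\end{lem}

\begin{proof}
Call a vertex of the path a \emph{partner} if it has an odd number of neighbours other than $u$. As long as $u$ has odd degree, it can be removed together with any partner, by Lemma \ref{lem:basic}(i). Up to reversing the path, there are three cases.
\begin{itemize}
\item \emph{The vertex $a$ is a partner.} Remove $\{u,a\}$. The numbers of edges met by $\{b,c\}$, $\{c,d\}$ and $\{b,d\}$ now add up to $2(\deg(b)+\deg(c)+\deg(d))-2$. So one of the three numbers is even, and we remove the corresponding pair.

\item \emph{The vertex $b$ is a partner, but $a$ and $d$ are not.} Remove $\{u,b\}$, then $d$, which now has even degree, and then one or both of $a$ and $c$.

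\item \emph{There is no partner.} Then a vertex of the path has odd degree exactly when it is adjacent to $u$. If both $a$ and $d$ are adjacent to $u$, remove $\{a,d\}$ and then $\{u,b\}$. If one of them, say $a$, is not, remove $a$, then $\{u,b\}$, and then $d$, which now has even degree. In both sequences, the first removal keeps the degree of $u$ odd and turns $b$ into a partner. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $G$ be even-non-decomposable, and put $U_0=\emptyset$. Given $U_{j-1}$, split the vertices outside it into two classes, according to the parity of their number of neighbours in $U_{j-1}$. If one class contains a set $R_j$ inducing $P_4$, put $U_j=U_{j-1}\cup R_j$ and continue. Let $U_t$ be the last set obtained. Each $R_j$ spans three edges and sends an even number of edges to $U_{j-1}$, so $e(U_j)\equiv j$ for all $j$.

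\textit{Claim.} Let $0\leq j\leq t$, and let $X$ be a set of at most $2j+2$ vertices outside $U_j$. If $e(U_j\cup X)$ is even, then $G[U_j\cup X]$ is even-decomposable.

\textit{Proof of Claim.} We use induction on $j$. For $j=0$ the graph has no edges. For $j\geq1$, work in $G[U_j\cup X]$ and reduce $X$ to a clique $C$ by Lemma \ref{lem:basic}(iii). Then
$$\lceil |C|/2\rceil\leq j+1\qquad\text{and}\qquad \lceil |C|/2\rceil\equiv e(U_j\cup C)-e(U_j)\equiv j,$$
so in fact $|C|\leq 2j$. If $C\neq\emptyset$, then Lemma \ref{lem:path} removes at least four vertices of $R_j\cup C$. If $C=\emptyset$, then Lemma \ref{lem:basic}(iii) reduces $R_j$ to at most two vertices. Either way at most $2j$ vertices remain outside $U_{j-1}$, and the induction hypothesis applies. $\Box$

Let $W=V(G)\setminus U_t$. Since $G$ is even-non-decomposable, the claim gives $|W|>2t$, and hence $n=4t+|W|<3|W|$. The construction stopped at $U_t$, so both parity classes of $W$ induce $P_4$-free graphs. The larger class has more than $n/6$ vertices.
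\end{proof}

It remains to see that large $P_4$-free subgraphs are unlikely. As in \cite{JY}, edge-disjoint cliques of $K_n$ supply independent trials.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\geq24$, and let $q$ be the largest odd integer with $q\leq n/24$. In a given set $S$ of more than $n/6$ vertices, choose distinct vertices $a_i,b_i,c_i,d_i$ for $i\in\mathbb{Z}_q$. As $q$ is odd, any two of the $q^2$ quadruples $\{a_i,b_j,c_{i+j},d_{i-j}\}$ have at most one common vertex. They therefore induce $P_4$ independently, each with probability $12/64=3/16$. By Theorem \ref{thm:structure} and the union bound over $S$,
\[
\PP(G\text{ is even-non-decomposable})\leq 2^n(13/16)^{q^2}=e^{-\Omega(n^2)}. \qedhere
\]
\end{proof}

With $12p^3(1-p)^3$ in place of $3/16$, the same proof gives the bound $e^{-\Omega(n^2)}$ for $G(n,p)$ whenever $p$ is bounded away from $0$ and $1$.

\subsection{General case \texorpdfstring{$G(n,p)$}{G(n,p)}}\label{sec:general}

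Two disjoint non-empty vertex sets form a \emph{homogeneous pair} if all or none of the possible edges between them are present. Seinsche \cite{Sei} proved that if a graph on at least two vertices is $P_4$-free, then the graph or its complement is disconnected. In other words, its vertex set splits into a homogeneous pair. We need a known consequence of this (see \cite{CHKK}).

\begin{lem}\label{lem:pair}
Every $P_4$-free graph on $m\geq2$ vertices has a homogeneous pair $A,B$ with $|A|,|B|\geq m/4$.
\end{lem}

\begin{proof}
Start with $B$ equal to the whole vertex set. While $|B|>m/2$, split $B$ into a homogeneous pair and keep the larger part. At the end $m/4<|B|\leq m/2$, and every vertex outside $B$ is adjacent to all or none of $B$. Let $A$ consist of the outside vertices of the more common kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(a) Suppose first that $1000/n\leq p\leq 1-1000/n$. By Theorem \ref{thm:structure} and Lemma \ref{lem:pair}, an even-non-decomposable graph has a homogeneous pair of sets of size at least $n/24$. The probability that $G$ has such a pair is at most
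$$3^n\cdot 2\left(1-\frac{1000}{n}\right)^{n^2/576}\leq 2\cdot3^ne^{-1.7n}=e^{-\Omega(n)}.$$
If $p<1000/n$, then $G$ contains $K_4$ with probability at most $n^4p^6=O(n^{-2})$. This suffices because, as noted in \cite{Ver}, every even-non-decomposable graph contains $K_4$. Indeed, Lemma \ref{lem:basic}(iii) reduces it to a non-empty complete graph with odd degrees and an even number of edges, and such a graph has at least four vertices.

(b) A vertex adjacent to all others can only be removed on its own, and only when the current number of vertices is odd. So an even-decomposable graph has at most $\lceil n/2\rceil$ such vertices. The number $Y$ of non-edges of $G$ satisfies $\EE(2^Y)=(2-p)^{\binom n2}\leq e^{n/20}$, and hence $\PP(Y>n/5)\leq e^{n/20}2^{-n/5}=e^{-\Omega(n)}$. If $Y\leq n/5$, then at least $3n/5$ vertices are adjacent to all others, which is too many when $n>5$.
\end{proof}

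\section{Even-degenerate graphs}\label{sec:degenerate}

In this section a removal consists of deleting vertices of even degree one at a time.

We begin with the lower bound in Theorem \ref{thm:degenerate}. Fix a vertex $v$. If $n$ is even, then for each outcome of $G-v$ exactly one neighbourhood of $v$ makes all the other degrees odd, and then $\deg(v)$ is odd too. So all degrees are odd with probability $2^{-(n-1)}$. If $n$ is odd, it follows that with probability $2^{-(n-1)}2^{-(n-2)}$ the vertex $v$ is isolated and all other degrees are odd. In both situations at least four vertices can never be removed.

For the upper bound we work from both ends. We grow a long chain of even-degenerate subgraphs from a single vertex, and show that greedy removal from the whole graph is very likely to reach a member of the chain. Two reserved vertices make these two procedures independent.

\subsection{Removing an initial segment}

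We need an estimate for geometric random variables. The clean integers below are the regeneration times of an infinite Mallows permutation, which were studied by Basu and Bhatnagar \cite{BB}.

\begin{lem}\label{lem:clean}
Let $Z_1,Z_2,\dots$ be independent, with $\PP(Z_\ell=g)=2^{-g}$ for all integers $g\geq1$. Call an integer $i\geq0$ \emph{clean} if $Z_\ell\leq i-\ell+1$ for all $1\leq\ell\leq i$. If $I$ is a set of $m$ consecutive non-negative integers, then the probability that $I$ has no clean element is at most $(7/8)^m$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $i=\max I$. If $i$ is not clean, then there is a least $g\in\{1,\dots,i\}$ with $Z_{i-g+1}>g$. Let $E_g$ be the event that this least value is $g$. We have $\PP(E_1)\leq1/2$, and $\PP(E_g)\leq2^{-g-1}$ for $g\geq2$, since $E_g$ then also requires $Z_i=1$.

The event $E_g$ is independent of $Z_1,\dots,Z_{i-g}$. These variables determine which of the first $\max(m-g,0)$ elements of $I$ are clean. By induction, the probability in question is therefore at most
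\[
\sum_{g=1}^{i}\PP(E_g)\left(\frac78\right)^{m-g}
\leq\left(\frac78\right)^m\left(\frac47+\frac12\sum_{g\geq2}\left(\frac47\right)^g\right)
=\frac{20}{21}\left(\frac78\right)^m. \qedhere
\]
\end{proof}

The greedy rule in the next proof is used in both \cite{Ver} and \cite{JY}, as is the fact that each removal refreshes the degree parities.

\begin{lem}\label{lem:segment}
Let $W=\{x_1,\dots,x_N\}$ be a fixed set of vertices in a random graph $G$, and let $\pi\in\mathbb{F}_2^W$ record the parities of their degrees in $G$. Suppose that $G[W]$ and $\pi$ are independent and uniformly distributed. Let $I\subseteq\{0,\dots,N\}$ consist of $m$ consecutive integers. Then with probability at least $1-(7/8)^m$, the set $\{x_1,\dots,x_i\}$ can be removed for some $i\in I$.
\end{lem}

\begin{proof}
Expose $\pi$. At each step, remove the first remaining vertex of $W$ that has even degree, and expose its neighbours among the remaining vertices of $W$. These pairs have not been examined before. So at every step the degree parities of the remaining vertices of $W$ are independent fair bits, given the parities at all earlier steps.

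At step $\ell$, list these bits in order, append infinitely many auxiliary fair bits, and let $Z_\ell$ be the position of the first zero. If this zero is auxiliary, stop the removals and define all later variables from auxiliary bits alone. Then $Z_1,Z_2,\dots$ are as in Lemma \ref{lem:clean}.

Suppose that $i\in I$ is clean, and let $\ell\leq i$. If the first $\ell-1$ steps removed vertices of $\{x_1,\dots,x_i\}$, then $i-\ell+1\geq Z_\ell$ vertices of this set remain, so step $\ell$ removes another of them. Thus the first $i$ steps remove exactly $\{x_1,\dots,x_i\}$, and Lemma \ref{lem:clean} finishes the proof.
\end{proof}

\subsection{The exponential bound}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:degenerate}]
Fix $\varepsilon\in\{0,1\}$ and two vertices $y,z$, and let $W$ be the set of the other $N=n-2$ vertices. Starting from the set $\{y\}$, go through $W$ in a fixed order, and add a vertex whenever the number of edges spanned by the enlarged set is congruent to $\varepsilon$. Let $A=\{a_1,\dots,a_m\}$ be the set of added vertices, listed in this order. Then
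\begin{equation}\label{eq:chain}
e(\{y,a_1,\dots,a_k\})\equiv\varepsilon\qquad\text{for }1\leq k\leq m.
\end{equation}

Let $\pi\in\mathbb{F}_2^W$ record the degree parities of the vertices of $W$ in $G$. Given $G[W]$, each subset of $W$ arises as $A$ for exactly one choice of the edges between $y$ and $W$, because the pair $yx$ decides whether $x$ is added when its turn comes. Given these edges too, each value of $\pi$ arises for exactly one choice of the edges between $z$ and $W$. Hence $G[W]$, $A$ and $\pi$ are independent and uniformly distributed.

Condition on $A$, and list $W$ so that it ends with $a_m,\dots,a_1$. Apply Lemma \ref{lem:segment} with $I=\{N-m,\dots,N-1\}$. With probability at least $1-(7/8)^m$, we can reduce the vertex set to $\{z,y,a_1,\dots,a_k\}$ for some $1\leq k\leq m$. If this happens and $e(G)\equiv\varepsilon$, then the number of edges on this set is also congruent to $\varepsilon$. By \eqref{eq:chain}, we can then remove $z,a_k,\dots,a_2$ in turn, leaving two vertices. Averaging over $A$ gives
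$$\PP\bigl(e(G)\equiv\varepsilon\text{ and }G\text{ is not even-degenerate}\bigr)\leq\EE\bigl((7/8)^{|A|}\bigr)=(15/16)^{n-2}.$$
Adding the bounds for $\varepsilon=0$ and $\varepsilon=1$ completes the proof.
\end{proof}

\section{Concluding remarks}

The $P_4$-free subgraph in Theorem \ref{thm:structure} cannot be replaced by a clique or an independent set of linear size. Consider a complete multipartite graph with $4k$ parts, all of odd size. It has an even number of edges and all its degrees are odd, so a single removal step must take an even number of vertices from one part. This leaves a graph of the same kind. Such graphs are therefore even-non-decomposable, although their clique and independence numbers can both be $O(\sqrt n)$.

The argument of Section \ref{sec:degenerate} needs the edges to be fair bits, and we have not improved the bound of Chao, Dong and Xu \cite{CDX} for other values of $p$.

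\end{document}
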